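\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Subordination in logarithmically many steps]{Operator-valued subordination in logarithmically many steps and the complexity of free additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belinschi, Mai and Speicher obtained the subordination functions of operator-valued free additive convolution as limits of a fixed point iteration. At distance $\eta$ from the real axis, this iteration can need $\eta^{-1}\log(1/\delta)$ steps, up to a constant, to reach accuracy $\delta$. We replace it by a monotone iteration which needs $O(\log(1/\eta)+\log\log(1/\delta))$ steps over any fixed matrix algebra, and we prove that no deterministic algorithm based on values of Cauchy transforms does better. Over an arbitrary $C^*$-algebra, $O(\log^2(1/\eta)+\log\log(1/\delta))$ steps suffice. The iteration treats any number of summands at once. It needs no trace, and in the presence of a trace it also applies to unbounded variables without moments.
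\end{abstract}

\maketitle

\section{Introduction}

Sums of free random variables are best described through subordination: the Cauchy transform of $x_1+x_2$ equals that of $x_j$ composed with an analytic self-map $\omega_j$ of the upper half-plane. This was found by Voiculescu \cite{V93} and Biane \cite{Bi}, and extended by Voiculescu \cite{V00,V02} to freeness over a subalgebra $B$ of a tracial von Neumann algebra. Belinschi and Bercovici \cite{BB07} obtained the scalar functions $\omega_j$ as attracting fixed points. The main theorem of Belinschi, Mai and Speicher \cite[Theorem 2.2]{BMS} does the same for two bounded selfadjoint variables over any $C^*$-algebra $B$; see \cite{BYZ} for extensions to unbounded variables. Combined with linearization, it gives an algorithm for the distribution of any selfadjoint polynomial in free variables.

A distribution is read off from its Cauchy transform close to the real axis, and this is where the fixed point iteration slows down. It can need a multiple of $\eta^{-1}\log(1/\delta)$ steps to reach accuracy $\delta$ at distance $\eta$ (Example \ref{ex:slow}). This leads to the following two questions.

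\begin{problem}
Let $x_1,\dots,x_n$ be selfadjoint and free over $B$, and let $\Im b\ge\eta$. How quickly can the values $\omega_j(b)$ be computed, with error at most $\delta$, from the distributions of the individual variables?
\end{problem}

\begin{problem}
Let $P$ be a selfadjoint polynomial in free variables with laws $\mu_1,\dots,\mu_n$. How many values of the Cauchy transforms of the $\mu_j$ are needed to determine $G_P(z)$, for $\Im z=\eta$, with error at most $\delta$?
\end{problem}

We show that, for a fixed finite-dimensional $B$ and for a fixed polynomial, a constant multiple of
$$\log(1/\eta)+\log\log(1/\delta)$$
steps, respectively values, is enough (Theorem \ref{main} and Corollary \ref{poly}). For $\delta\le\eta$ this order is also necessary for every deterministic algorithm, already for the sum of two scalar variables (Theorem \ref{lower}). If the first logarithm is squared, the upper bound holds for all $C^*$-algebras $B$, with a constant independent of $B$.

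Earlier quantitative work concerns special variables. For operator-valued semicircular elements, the fixed point iteration is due to Helton, Rashidi Far and Speicher \cite{HRS}, who also discuss averaging and the local use of Newton's method. Hoffmann, Mai and Speicher \cite{HMS} give a priori and a posteriori error bounds for it. Wang, Lau and Zhou \cite[Section 6]{WLZ} compute resolvent moments of such elements in time polynomial in $1/\eta$ and $\log(1/\delta)$. In the scalar case there are the methods of \cite{ON,CY} for sufficiently regular measures, and the Newton continuation of Chhaibi, Daouda and Kahn \cite{CDK} for rational $S$-transforms, which comes with a proof of convergence. We know of no earlier bound logarithmic in $1/\eta$ in the setting of \cite{BMS}, and of no earlier lower bound.

Our solution has two ingredients. The first is a linearization which expresses $(b-x_1-\dots-x_n)^{-1}$ through the inverse of a sum of \emph{positive} variables that are free over $M_n(B)$. The subordination equations for such a sum are concave, so that $\omega_j(b)$ is governed by the largest solution of a system of affine inequalities. Convex descriptions of this kind are known for extreme eigenvalues and singular values, from the work of Lehner \cite{Le} and from \cite{PvH,Ku}. Here we obtain one for the Cauchy transform at complex arguments.

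The second ingredient is an analysis of Newton's method for the concave equations. Its monotonicity is the argument of Kleinman \cite{Kl} for Riccati equations, and the use of Newton's method to find a triangular factorization goes back to Wilson \cite{Wi}. We show that the size of its region of quadratic convergence is controlled by a triangular truncation on the free product space. We estimate this truncation by the dyadic decomposition of \cite{KP} and, in finite dimensions, by the error bound for balanced truncation from systems theory \cite{Gl,SR}.

In Section 2 we give the linearization and state the main theorem. Section 3 treats sums of positive variables. In Section 4 we combine the two and prove the lower bound. Section 5 contains two examples.

\section{Subordination and a positive linearization trick}

Let $(\M,\E,B)$ be a $C^*$-operator-valued probability space, so that $B\subseteq\M$ is a unital inclusion of $C^*$-algebras and $\E\colon\M\to B$ is a completely positive conditional expectation. It acts entrywise on matrices. We write $a>0$ if $a$ is positive and invertible, and $G_x(b)=\E[(b-x)^{-1}]$. An element is \emph{centered} if its expectation vanishes. The letters $C$ and $c$ denote positive absolute constants which may change from line to line.

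We recall the standard Hilbert space picture of freeness. Let $\A_1,\dots,\A_n$ be $C^*$-algebras which are free over $D$, and represent $D$ faithfully on $\HH_\emptyset$. The $C^*$-algebra they generate acts on the Stinespring space $\HH$ of the expectation. This space is the orthogonal sum of subspaces $\HH_w$, where $w=j_1\dots j_m$ runs over the words with distinct neighbouring letters. The subspace $\HH_w$ is spanned by the vectors $\xi_1\cdots\xi_mv$ with $\xi_l\in\A_{j_l}$ centered and $v\in\HH_\emptyset$, and it is invariant under $D$. If $w$ does not begin with $j$, then
\begin{equation}\label{fock}
\A_j\text{ preserves }\HH_w\oplus\HH_{jw},\text{ and its centered elements map }\HH_w\text{ into }\HH_{jw}.
\end{equation}

Fix $n\ge2$, $0<\eta\le1$ and $b\in B$ with $\|b\|\le1$ and $\Im b\ge\eta$. Let $x_1,\dots,x_n$ be selfadjoint and free over $B$, and put $x=x_1+\dots+x_n$. We work in either of two settings.
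\begin{itemize}
\item[(B)] The $x_j$ belong to $\M$ and $\|x_j\|\le1$. We put $\M_j=C^*(B,x_j)$.
\item[(U)] $B\subseteq\M$ are von Neumann algebras, and $\E$ preserves a faithful normal tracial state. The $x_j$ are affiliated with $\M$, and the spectral projections $q_j=1_{(1,\infty)}(|x_j|)$ satisfy $\|\E[q_j]\|\le(10n)^{-2}$. We put $\M_j=W^*(B,x_j)$.
\end{itemize}
Dividing $b$ and the $x_j$ by a constant puts any bounded variables into (B). If $\dim B<\infty$, it puts any affiliated variables into (U).

Let $\omega_j$ be the subordination function of $x_j$ for the free pair $x_j$, $x-x_j$, so that $\Im\omega_j(b)\ge\Im b$ and $G_x(b)=G_{x_j}(\omega_j(b))$. In setting (B) it exists by \cite[Theorem 2.2]{BMS}, and \cite[Theorem 3.1]{BB22} gives
\begin{equation}\label{upB}
\E[y(b-x)^{-1}]=\E[y(\omega_j(b)-x_j)^{-1}],\qquad y\in\M_j.
\end{equation}
In setting (U) it exists by \cite{V00,V02} (see \cite[Section 3]{BBL} for this formulation), and the trace-preserving expectation onto $\M_j$ satisfies
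\begin{equation}\label{upU}
\E_{\M_j}[(b-x)^{-1}]=(\omega_j(b)-x_j)^{-1}.
\end{equation}

We now linearize. Let $e_1,\dots,e_n$ be the standard columns, and define scalar rows $m_j=e_j^*$ for $j\ge2$ and $m_1=-m_2-\dots-m_n$. Put $u_j=b/n-x_j$, and let $L$ be the matrix with rows $u_je_1^*+m_j$:
$$L=\begin{bmatrix}u_1&-1&\cdots&-1\\ u_2&1&&\\ \vdots&&\ddots&\\ u_n&&&1\end{bmatrix}.$$
Put $s_j=1$ in setting (B) and $s_j=u_j^{-1}$ in setting (U), so that $\|s_j\|\le n/\eta$. Define
$$\gamma=\frac{100n^3}{\eta^2},\quad \eps=\gamma^{-4},\quad r_j=\gamma^{-1}s_j(u_je_1^*+m_j),\quad a_j=r_j^*r_j,\quad A=\sum_{j=1}^na_j.$$
Each $a_j$ is a bounded positive element of $\A_j=M_n(\M_j)$, and these algebras are free over $D=M_n(B)$.

\begin{lemma}\label{lin}
We have $\eps\le A\le1$ and $\|G_x(b)^{-1}\|\le\gamma$. The column $g_j=\gamma^{-1}\E[A^{-1}r_j^*s_j]\in B^n$ satisfies
\begin{equation}\label{read}
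e_1^*g_j=G_x(b),\qquad m_jg_j=(\omega_j(b)-b/n)\,G_x(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde L=\operatorname{diag}(s_1,\dots,s_n)L$, so that $A=\gamma^{-2}\tilde L^*\tilde L$. Clearly $\|\tilde L\|\le\gamma$. We show that $\|\tilde L^{-1}\|\le\gamma$.

The rows of $L$ add up to $(b-x)e_1^*$. In setting (B), the equation $Lv=h$ is therefore solved by $v_1=(b-x)^{-1}\sum h_j$ and $v_j=h_j-u_jv_1$ for $j\ge2$. This gives $\|L^{-1}\|\le4n/\eta$.

In setting (U), apply \eqref{fock} to the algebras $\M_j$, and let $p_j$ be the projection onto the words beginning with $j$. Then $\|q_j(1-p_j)\|^2\le\|\E[q_j]\|$. The $p_j$ are mutually orthogonal and the representation is faithful, so $\|q_iq_j\|\le1/(5n)$ for $i\ne j$. Hence $\sum\|q_j\zeta_j\|^2\le4\|\sum q_j\zeta_j\|^2$ for every $\zeta\in L^2(\M)^n$, and consequently
\begin{equation}\label{angle}
\|\zeta\|\le2\Big\|\sum\zeta_j\Big\|+3\sum\|(1-q_j)\zeta_j\|.
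\end{equation}
Let $\tilde Lv=h$ and $\zeta_j=m_jv$. Then $\sum\zeta_j=0$ and $h_j=v_1+s_j\zeta_j$. Taking imaginary parts in $\sum\langle\zeta_j,h_j\rangle=\sum\langle\zeta_j,s_j\zeta_j\rangle$ gives
$$\frac\eta n\sum\|s_j\zeta_j\|^2\le\|\zeta\|\,\|h\|.$$
Since $\|(1-q_j)u_j\|\le2$, inequality \eqref{angle} gives $\|\zeta\|\le6\sum\|s_j\zeta_j\|$. Thus $\|\zeta\|\le36n^2\|h\|/\eta$, and $\|v\|\le\|h\|+(1+n/\eta)\|\zeta\|\le\gamma\|h\|$. In a finite von Neumann algebra an element that is bounded below is invertible, so $\|\tilde L^{-1}\|\le\gamma$.

In both settings $L^{-1}e_j=\gamma^{-1}A^{-1}r_j^*s_j$. The sum of the rows of $LL^{-1}=1$ shows that $e_1^*L^{-1}e_j=(b-x)^{-1}$. The $j$th row then shows that $m_jL^{-1}e_j=1-u_j(b-x)^{-1}$; in particular $u_j(b-x)^{-1}$ is bounded. By \eqref{upB} or \eqref{upU},
$$\E[u_j(b-x)^{-1}]=\E[u_j(\omega_j(b)-x_j)^{-1}]=1-(\omega_j(b)-b/n)G_x(b).$$
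This proves \eqref{read}.

It remains to bound $G_x(b)^{-1}$. In setting (B) we have $-\Im(b-x)^{-1}\ge\eta/(n+1)^2$. In setting (U), take $h\in L^2(B)$ and put $v=(b-x)^{-1}h$ and $\zeta_j=u_jv$. Then $\sum\zeta_j=h$, so \eqref{angle} gives $\|\zeta\|\le2\|h\|+6n\|v\|$. As $\|q_jh\|\le\|h\|/(10n)$, we also have
$$\|h\|^2=\sum\langle h,\zeta_j\rangle\le\|h\|\big(\|\zeta\|/10+2n\|v\|\big).$$
It follows that $\|h\|\le4n\|v\|$. Since $-\langle h,\Im G_x(b)h\rangle\ge\eta\|v\|^2$, we get $-\Im G_x(b)\ge\eta/(16n^2)$. In both cases $\|G_x(b)^{-1}\|\le\gamma$.
\end{proof}

Next we describe the iteration. It takes place in the $C^*$-algebra $\D=D^n$. For a tuple $\xi$ of centered elements $\xi_i\in\A_i$, define an affine map $f_\xi\colon\D\to\D$ by
$$f_\xi(W)_j=\sum_{i\ne j}\E\big[(1+\xi_i)^*a_i(1+\xi_i)+\xi_i^*W_i\xi_i\big].$$
For $W>0$ put
$$F_i=\E[(W_i+a_i)^{-1}]^{-1},\qquad \xi_i(W)=(W_i+a_i)^{-1}F_i-1,\qquad f(W)_j=\sum_{i\ne j}(F_i-W_i).$$
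The equation $W=t+f(W)$ is the usual system of subordination equations for the variables $-a_j$ at the real point $t$. Given a parameter $\Lambda>1$, we start from $t_0=\Lambda$ and $W^{(0)}=\Lambda+1$ and set
\begin{equation}\label{iter}
t_{k+1}=\begin{cases}(1-1/\Lambda)t_k,&t_k>\eps/\Lambda,\\ t_k^2,&t_k\le\eps/\Lambda,\end{cases}
\qquad W^{(k+1)}=t_{k+1}+f_{\xi(W^{(k)})}(W^{(k+1)}).
\end{equation}
A step thus consists of taking expectations within each $\A_j$ separately and solving one linear equation in $\D$. In view of \eqref{read}, the outputs are
$$g_j^{(k)}=\gamma^{-1}\E[(W^{(k)}_j+a_j)^{-1}r_j^*s_j],\quad G_j^{(k)}=e_1^*g_j^{(k)},\quad \omega_j^{(k)}=\frac bn+m_jg_j^{(k)}\big(G_j^{(k)}\big)^{-1}.$$

We can now state the main result.

\begin{theorem}\label{main}
Assume {\rm(B)} or {\rm(U)}. If $B$ is finite-dimensional, let $N$ be such that $B$ embeds in $M_N(\C)$; otherwise let $N=\infty$. Put
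$$\Lambda=\min\{200\log_2(1/\eps),\,32n^4N^2\}.$$
\begin{enumerate}
\item The linear equations \eqref{iter} have unique solutions $W^{(k)}>0$. These decrease, and they converge in norm to the largest selfadjoint $W\in\D$ which satisfies $W\le f_\xi(W)$ for all centered $\xi$.
\item Let $0<\delta<1/3$. If
$$k\ge C\Big(\min\Big\{\log\frac n\eta,\,n^4N^2\Big\}\log\frac n\eta+\log\log\frac1\delta\Big),$$
then for every $j$ the element $G_j^{(k)}$ is invertible, and
$$\|G_j^{(k)}-G_x(b)\|\le\delta,\qquad\|\omega_j^{(k)}-\omega_j(b)\|\le\delta.$$
\item In setting {\rm(B)}, statement {\rm(1)} and the estimate for $G_x(b)$ remain true if the conditions $x_j=x_j^*$ and $\Im b\ge\eta$ are replaced by $\|(b-x)^{-1}\|\le1/\eta$, the algebras $\M_j$ being free over $B$.
\end{enumerate}
\end{theorem}

Steps are counted in exact arithmetic; we do not analyse rounding errors.

\section{Newton's method for sums of positive free variables}

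In this section $\A_1,\dots,\A_n$ are any $C^*$-algebras which are free over a unital $C^*$-algebra $D$. The elements $a_j\in\A_j$ are positive, and $A=\sum a_j$ satisfies $\eps\le A\le1$ for some $0<\eps\le1/100$. The maps $f_\xi$ and $f$ and the iteration \eqref{iter} are defined as before. We let $k_0$ be the first index with $t_k\le\eps/\Lambda$, so that $k_0\le1+\Lambda\log(\Lambda^2/\eps)$.

\begin{theorem}\label{pos}
Let $\Lambda=200\log_2(1/\eps)$, or let $\D$ embed in $M_\nu(\C)$ and $\Lambda=32\nu^2$. Then statement {\rm(1)} of Theorem \ref{main} holds, and
\begin{equation}\label{rate}
\|W^{(k)}-f(W^{(k)})\|\le(\Lambda+2)(5/8)^{2^{k-k_0-1}},\qquad k>k_0.
\end{equation}
Moreover, for $W=W^{(k)}$ and $y\in\A_j$,
\begin{equation}\label{post}
\big\|\E[(W_j+a_j)^{-1}y]-\E[A^{-1}y]\big\|\le\eps^{-2}\|y\|\,\|W-f(W)\|.
\end{equation}
\end{theorem}

The plan of the proof is as follows. Each iterate gives an exact triangular factorization $U^*U$ of a perturbation of $A$ on the free product space. We measure the perturbation relative to $U^*U$. A Newton step replaces this relative error, essentially, by the square of its triangular part. The main task is thus to find a norm in which the triangular part is under control.

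We begin with monotonicity. Since $(W_i+a_i)(1+\xi_i(W))=F_i$ lies in $D$, expanding the square gives
$$f_\xi(W)_j-f(W)_j=\sum_{i\ne j}\E\big[(\xi_i-\xi_i(W))^*(W_i+a_i)(\xi_i-\xi_i(W))\big].$$
Thus $f(W)\le f_\xi(W)$, with equality for $\xi=\xi(W)$. In particular $0\le f(W)\le f_0(W)\le1$. Let $\Phi$ be the linear part of $f_{\xi(W)}$; it is a positive map.

We call $(W,t)$ \emph{admissible} if $t>0$, $W>0$ and $R:=W-t-f(W)\ge0$. In that case $\Phi(W)\le W-t$, so $\Phi$ has spectral radius less than one. The equation $W'=t+f_{\xi(W)}(W')$ then has a unique solution, namely
\begin{equation}\label{step}
W'=\sum_{m\ge0}\Phi^m\big(t+f_{\xi(W)}(0)\big)=W-Z,\qquad Z=\sum_{m\ge0}\Phi^m(R).
\end{equation}
Hence $t\le W'\le W$. The new residual is
\begin{equation}\label{newR}
R'=W'-t-f(W')=f_{\xi(W)}(W')-f(W')=f(W)-\Phi(Z)-f(W').
\end{equation}
It is positive, so $(W',t)$ is admissible. Lowering $t$ preserves admissibility, and $(W^{(0)},t_0)$ is admissible. Therefore \eqref{iter} defines a decreasing sequence with $0<W^{(k)}\le\Lambda+1$.

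We turn to the factorization. For a nonempty word $u=wj$ with distinct neighbouring letters, let $\K_u$ be a copy of $\HH_w$. Its \emph{type} is the first letter of $u$, and its \emph{level} is the length of $w$. Put $\K=\bigoplus_u\K_u$. We let $W\in\D$ act as $W_i$ on the summands of type $i$. This representation is faithful, and we regard $\D$ as an algebra of operators on $\K$.

If $i$ differs from the type of $u$, then by \eqref{fock} the element $a_i$ acts on $\K_u\oplus\K_{iu}$ as a block matrix
$$\begin{bmatrix}\E[a_i]&V_i^*\\ V_i&X\end{bmatrix}.$$
Let $V=\sum_iV_i$, and on the summand $\K_j$ of level zero let $X=\E[a_j]$. Then $0\le X\le1$, the operator $X$ preserves levels, and $V$ raises them by one. The operator
$$\hat A=X+V+V^*+f_0(0)$$
is a direct sum of $n$ compressions of $A$, one for each last letter of $u$. Hence $\eps\le\hat A\le1$.

For admissible $(W,t)$ put
$$S=X+W,\qquad K=-S^{-1}V,\qquad U=S^{1/2}(1-K)=S^{-1/2}(S+V).$$
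Apply the identity $(W_i+a_i)(1+\xi_i(W))=F_i$ to $\K_u$. Its two components say that $\xi_i(W)=-S^{-1}V_i$ and $V_i^*S^{-1}V_i=\E[a_i]+W_i-F_i$ on $\K_u$. Summing over $i$, we obtain
\begin{equation}\label{dict}
V^*S^{-1}V=f_0(0)-f(W),\qquad K^*QK=\Phi(Q)\quad(Q\in\D).
\end{equation}
It follows that $K$ has spectral radius less than one, that $U$ is invertible, and that
\begin{equation}\label{fact}
U^*U=\hat A+W-f(W)=\hat A+t+R\ge\eps+t.
\end{equation}

\begin{lemma}\label{apost}
Inequality \eqref{post} holds whenever $(W,t)$ is admissible.
\end{lemma}

\begin{proof}
We repeat the factorization on $\HH$. Define $V$, $S$ and $K$ on $\HH$ by the same block matrices, now attaching all $n$ letters to the empty word, and put $S=F_j$ on $\HH_\emptyset$. Let $\Omega\ge0$ act as $(W-f(W))_i$ on the words beginning with $i$, and as $(W-f(W))_j$ on $\HH_\emptyset$. Then
$$A+\Omega=(1-K)^*S(1-K).$$
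Indeed, the only new block is the one on $\HH_\emptyset$, where the right side is
$$F_j+\sum_i(\E[a_i]+W_i-F_i)=\E[A]+(W-f(W))_j.$$
The operator $K$ again has spectral radius less than one.

The subspace $\mathcal L=\HH_\emptyset\oplus\HH_j$ is invariant under $K^*$ and $S$. Therefore the compression of $(A+\Omega)^{-1}=(1-K)^{-1}S^{-1}(1-K^*)^{-1}$ to $\mathcal L$ is the inverse of $(1-K_j)^*S(1-K_j)$, where $K_j$ is the compression of $K$ to $\mathcal L$. Comparing blocks shows that $(1-K_j)^*S(1-K_j)=W_j+a_j$ on $\mathcal L$. As $y\HH_\emptyset\subseteq\mathcal L$, the left side of \eqref{post} is at most $\|y\|\,\|(A+\Omega)^{-1}-A^{-1}\|\le\eps^{-2}\|y\|\,\|\Omega\|$.
\end{proof}

Define the \emph{relative residual} of an admissible pair by
$$Y=Y(W,t)=(U^{-1})^*RU^{-1}\ge0.$$
With $Z$ as in \eqref{step}, put
$$z=S^{-1/2}ZS^{-1/2},\qquad T=S^{-1/2}ZKU^{-1}.$$
We have $R=Z-K^*ZK$ and $U^{-1}=S^{-1/2}+KU^{-1}$. These two identities give
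\begin{equation}\label{split}
Y=z+T+T^*.
\end{equation}
So $z$ is the level-preserving part of $Y$, and $T$ is the level-raising part. In particular $\|z\|\le\|Y\|$. Also $0\le z$ and $1-z>0$, because $S-Z=X+W'>0$.

Let $S',U',Y'$ belong to $(W',t)$. By \eqref{newR} and \eqref{dict},
$$R'=V^*\big((S-Z)^{-1}-S^{-1}-S^{-1}ZS^{-1}\big)V=K^*Z(S-Z)^{-1}ZK.$$
Moreover $U'=S'^{-1/2}(S+V-Z)=S'^{-1/2}S^{1/2}(1-z-T)U$. Hence
\begin{equation}\label{square}
Y'=\Xi^*(1-z)^{-1}\Xi,\qquad \Xi=T(1-z-T)^{-1}S^{-1/2}S'^{1/2}.
\end{equation}
The factor $S^{-1/2}S'^{1/2}$ is a level-preserving contraction.

The next two lemmas bound $T$. Let $P_m$ be the projection onto the levels $0,\dots,m$, and for a bounded operator $Y$ on $\K$ put $\beta(Y)=\sup_m\|P_mY-YP_m\|$. Note that $\beta(Y)\le\|Y\|$.

\begin{lemma}\label{dyadic}
If $\ell\ge1$ is an integer with $2^{\ell-1}\ge8(\|S\|/\eps)^{3/2}$, then $\|T\|\le\ell\beta(Y)+\|Y\|$.
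\end{lemma}

\begin{proof}
Put $\hat K=S^{1/2}KS^{-1/2}$, so that $T=\sum_{s\ge1}z\hat K^s$. By \eqref{fact}, the norm $\kappa$ of $(1-\hat K)^{-1}=S^{1/2}U^{-1}$ is at most $(\|S\|/\eps)^{1/2}$. For $|\zeta|=1$ the operator $\zeta\hat K$ is unitarily equivalent to $\hat K$, since $\hat K$ raises levels by one. The identity
$$1-(1+r)\zeta\hat K=(1+r)(1-\zeta\hat K)-r$$
shows that its left side has an inverse of norm at most $2\kappa$ when $0\le r\le1/(2\kappa)$. Cauchy's estimates give $\|\hat K^s\|\le2\kappa(1+1/(2\kappa))^{-s}$. With $H=2^{\ell-1}$ we obtain
$$\sum_{s>H}\|\hat K^s\|\le4\kappa^2\Big(1+\frac1{2\kappa}\Big)^{-H}\le\frac{8\kappa^3}H\le1.$$

Divide the levels into consecutive blocks of length $H$, and view $T$ as a matrix indexed by levels. Each entry within a block leads from the left half to the right half of a unique dyadic interval, of length $2^i$ with $1\le i\le\ell-1$. For fixed $i$, these entries form an orthogonal sum of compressions of corners $(1-P_m)YP_m$, which has norm at most $\beta(Y)$. The same holds for the entries between adjacent blocks. The remaining entries form the sum over $s>H$ of the operators $z\hat K^s$, each multiplied by a projection. This sum has norm at most $\|z\|$.
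\end{proof}

\begin{lemma}\label{finite}
If $\D$ embeds in $M_\nu(\C)$, then $\|T\|\le2\nu\|Y\|$.
\end{lemma}

\begin{proof}
Fix $\theta>\|Y\|$ and put $\Gamma=S^{-1/2}ZK$, so that $T=\Gamma(1-K)^{-1}S^{-1/2}$. We write $\|v\|_Q^2=\langle v,Qv\rangle$. We shall use that
\begin{equation}\label{inD}
V^*(X+Q)^{-1}V\in\D\quad\text{whenever }Q=Q^*\in\D\text{ and }X+Q>0.
\end{equation}
For $Q>0$ this is the first identity in \eqref{dict}, which only used $W>0$. The general case follows by analytic continuation along $Q+s$, $s\ge0$.

\emph{Step 1.} The operator $\Gamma^*\Gamma$ is the coefficient of $s^2$ in $V^*(S-sZ)^{-1}V$, so it lies in $\D$. Hence $O=\sum_{m\ge0}K^{*m}\Gamma^*\Gamma K^m$ lies in $\D$, and
\begin{equation}\label{obs}
\|\Gamma v\|^2=\|v\|_O^2-\|Kv\|_O^2.
\end{equation}
Let $v$ belong to a single level and put $h=S^{1/2}v$. The terms of $Th=\sum_m\Gamma K^mv$ are orthogonal, and $Th$ is a projection of $Yh$. Thus
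$$\|v\|_O^2=\|Th\|^2\le\|Yh\|^2\le\theta\langle h,Yh\rangle=\theta\langle v,Zv\rangle.$$
This shows that $O\le\theta Z$.

\emph{Step 2.} We find $Q\in\D$ and $\sigma>0$ such that $Q\ge Z/\theta+\sigma$ and
\begin{equation}\label{con}
\|Kv+S^{-1/2}h\|_Q^2\le\|v\|_Q^2-\sigma\|v\|^2+\|h\|^2\qquad(v,h\in\K).
\end{equation}
This is a form of the bounded real lemma. Since $\theta>\|Y\|$, we can choose $\sigma>0$ so that $R_1=R/\theta+\sigma$ satisfies $U^*U-R_1\ge\sigma$. Define
$$Q_0=R_1-V^*S^{-1}V,\qquad Q_{m+1}=Q_0+V^*(S-Q_m)^{-1}V.$$
The operator $U^*U-R_1=S-Q_0+V+V^*$ is tridiagonal. By induction, the block of $S-Q_m$ at level $l$ is the Schur complement, onto level $l$, of the compression of $U^*U-R_1$ to the levels $l,\dots,l+m$. So the operators $S-Q_m$ decrease and are bounded below by $\sigma$. By \eqref{inD} the $Q_m$ lie in the finite-dimensional algebra $\D$. They converge to some $Q\in\D$ with $S-Q\ge\sigma$ and
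$$Q=R_1+K^*\big(Q+Q(S-Q)^{-1}Q\big)K.$$
In particular $Q-K^*QK\ge R_1$, whence $Q\ge\sum_mK^{*m}R_1K^m\ge Z/\theta+\sigma$. Inequality \eqref{con} now follows from
$$\sup_{v'}\big(\|Kv+v'\|_Q^2-\langle v',Sv'\rangle\big)=\big\langle Kv,(Q+Q(S-Q)^{-1}Q)Kv\big\rangle.$$

\emph{Step 3.} We conclude by the argument for balanced truncation; compare \cite{Gl,SR}. The element $Q^{-1}O\in\D$ is positive for the inner product defined by $Q$. It has $r\le\nu$ distinct eigenvalues $\lambda_i$, and $\lambda_i\le\theta^2$ because $O\le\theta Z\le\theta^2Q$. Let $E_i$ be its eigenprojections, which are $Q$-orthogonal, and let $\Pi_i=E_1+\dots+E_i$. Then $\|v\|_O^2=\sum_i\lambda_i\|E_iv\|_Q^2$.

Fix $h\in\K$. By \eqref{con}, $K$ is a strict contraction for $\|\cdot\|_Q$. So there are unique vectors $v_i$ with $v_i=\Pi_i(Kv_i+S^{-1/2}h)$. We have $v_0=0$ and $\Gamma v_r=Th$. Fix $i$ and put
$$p=v_i-v_{i-1},\quad q=v_i+v_{i-1},\quad e=E_iv_i,\quad d=E_i(Kv_{i-1}+S^{-1/2}h).$$
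The vectors $p$ and $q$ lie in the range of $\Pi_i$, and $E_ip=E_iq=e$. Furthermore
$$\Pi_iKp=p-d,\qquad \Pi_i(Kq+2S^{-1/2}h)=q+d.$$
Thus \eqref{obs} gives $\|\Gamma p\|^2\le\lambda_i(\|e\|_Q^2-\|e-d\|_Q^2)$, while \eqref{con} gives $\|e+d\|_Q^2-\|e\|_Q^2\le4\|h\|^2$. By the parallelogram law the first difference is at most the second. Hence $\|\Gamma p\|\le2\theta\|h\|$. Sum over $i$, and let $\theta$ decrease to $\|Y\|$.
\end{proof}

\begin{lemma}\label{quad}
For either choice of $\Lambda$ in Theorem \ref{pos}, there is a norm on the bounded operators on $\K$ with $\|\cdot\|\le\tn\cdot\le\frac\Lambda4\|\cdot\|$ and the following property. If $(W,t)$ is admissible, $W\le\Lambda+1$ and $\tn Y\le1/2$, then $\tn{Y'}\le\tn Y^2$.
\end{lemma}

\begin{proof}
Let $\Lambda=200\log_2(1/\eps)$ and $\ell=\lfloor\Lambda/32\rfloor-1$. Since $\eps\le1/100$, we have $\Lambda/32\ge6+\frac32\log_2((\Lambda+2)/\eps)$. As $\|S\|\le\Lambda+2$, Lemma \ref{dyadic} applies. The norm
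$$|Y|=\|Y\|+\ell\beta(Y)$$
is submultiplicative and $*$-invariant, and it equals the operator norm on level-preserving operators. By \eqref{split}, $TP_m-P_mT=(1-P_m)YP_m$, so $\beta(T)\le\beta(Y)$. Lemma \ref{dyadic} therefore shows that $|T|$ and $|z+T|$ are at most $2|Y|$. If $|Y|\le1/16$, then \eqref{square} gives
$$|Y'|\le\frac{4|Y|^2}{(1-|Y|)(1-2|Y|)^2}\le8|Y|^2.$$
We take $\tn Y=8|Y|$.

If $\Lambda=32\nu^2$, we take $\tn Y=8\nu^2\|Y\|$. For $\tn Y\le1/2$, Lemma \ref{finite} and \eqref{square} give
$$\|Y'\|\le\frac{4\nu^2\|Y\|^2}{(1-\|Y\|)(1-3\nu\|Y\|)^2}\le8\nu^2\|Y\|^2,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Put $\rho_k=\tn{Y(W^{(k)},t_k)}$. At $k=0$ we have $0\le R\le1$, so $\rho_0\le1/4$ by \eqref{fact}. Lowering $t_k$ to $t_{k+1}$ leaves $U$ unchanged and adds $(t_k-t_{k+1})(U^{-1})^*U^{-1}$ to $Y$. By \eqref{fact} and \eqref{iter}, this increases $\tn Y$ by at most
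$$\frac\Lambda4\cdot\frac{t_k-t_{k+1}}{t_k+\eps}\le\frac14.$$
Lemma \ref{quad} now gives $\rho_k\le1/4$ for all $k$, by induction.

For $k\ge k_0$ put $\sigma_k=\Lambda t_k/(4\eps)\le1/4$ and $\alpha_k=\rho_k+\sigma_k$. Then $\tn{Y(W^{(k)},t_{k+1})}\le\alpha_k$, so $\rho_{k+1}\le\alpha_k^2$. Also $\sigma_{k+1}\le\sigma_k^2$. Hence $\alpha_{k_0+1}\le5/16$ and $\alpha_{k+1}\le2\alpha_k^2$, which gives $2\alpha_k\le(5/8)^{2^{k-k_0-1}}$ for $k>k_0$. Since $\|U\|^2\le\Lambda+2$, we have
$$\|W^{(k)}-f(W^{(k)})\|\le t_k+(\Lambda+2)\rho_k\le(\Lambda+2)\alpha_k.$$
This proves \eqref{rate}. Inequality \eqref{post} is Lemma \ref{apost}.

For $k\ge k_0$ we have $\|W^{(k)}-W^{(k+1)}\|\le\|S\|\,\|z\|\le(\Lambda+2)\alpha_k$, so the iterates converge in norm. By \eqref{rate} and $f\le f_\xi$, the limit satisfies all the inequalities $W\le f_\xi(W)$. If $W$ is any selfadjoint solution of these inequalities and $\Phi$ belongs to $W^{(k)}$, then $(1-\Phi)(W^{(k+1)}-W)\ge0$. Hence $W\le W^{(k+1)}$, and the limit is the largest solution.
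\end{proof}

\section{The solution of Problems 1 and 2}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lin}, Theorem \ref{pos} applies, with $\nu=n^2N$ when $N$ is finite. This proves (1). By \eqref{post},
$$\|g_j^{(k)}-g_j\|\le\eps^{-2}\|W^{(k)}-f(W^{(k)})\|.$$
The norms of $g_j$, $m_j$ and $G_x(b)^{-1}$ are at most $\gamma^2$. By \eqref{read}, the conclusions of (2) therefore hold as soon as $\|W^{(k)}-f(W^{(k)})\|\le\delta\gamma^{-C}$. By \eqref{rate}, this is the case for $k\ge k_0+C\log\log(\gamma/\delta)$. Since $k_0\le C\Lambda\log(n/\eta)$, statement (2) follows. For (3), note that in setting (B) the bounds on $A$ and the identity $e_1^*g_j=G_x(b)$ used only $\|b\|\le1$, $\|x_j\|\le1$ and $\|(b-x)^{-1}\|\le1/\eta$.
\end{proof}

To make Problem 2 precise, we say that a \emph{query} to a probability measure $\mu$ consists in choosing a point $p\in\C^+$ and receiving the derivative $G_\mu^{(r)}(p)$, where $r\ge0$ is the number of times $p$ has been chosen before. Queries may depend on earlier answers, and all other computations are free.

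\begin{corollary}\label{poly}
Let $y_1,\dots,y_n$ be free selfadjoint variables with laws $\mu_1,\dots,\mu_n$.
\begin{enumerate}
\item If $x_j=b_j\otimes y_j$ with $b_j\in M_N(\C)$, then the number of queries needed for one step of \eqref{iter}, or for one output, is bounded in terms of $n$ and $N$.
\item Let $\|y_j\|\le1$, let $p$ be a selfadjoint polynomial, and put $P=p(y_1,\dots,y_n)$. Let $|z|\le M$, $\Im z\ge\eta$ and $0<\eta,\delta<1/3$. Then $G_P(z)$ is computed with error at most $\delta$ by
$$O_{p,M}\big(\log(1/\eta)+\log\log(1/\delta)\big)$$
steps of \eqref{iter}, and by the same order of queries.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We need the expectations of the entries of $(W_j+a_j)^{-1}$, of their pairwise products, and of the entries of $(W_j+a_j)^{-1}r_j^*s_j$. These are integrals against $\mu_j$ of known rational functions of bounded degree. The functions are bounded on $\R$, because $W_j>0$ and $a_j=r_j^*r_j$. Partial fractions express the integrals through boundedly many queries.

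(2) By \cite[Proposition 3.2 and Corollaries 3.3 and 3.5]{BMS}, there are selfadjoint matrices $b_0,\dots,b_n$, depending only on $p$, with the following property. The operator $ze_{11}-b_0-\sum b_j\otimes y_j$ has an inverse of norm $O_p(1/\eta)$ whose upper left entry is $(z-P)^{-1}$. After rescaling, apply Theorem \ref{main}(3) with $b=ze_{11}-b_0$.
\end{proof}

In particular, the additional limit in Step 4 of \cite[Theorem 4.1]{BMS} is no longer needed. We now show that these bounds have the optimal order.

\begin{theorem}\label{lower}
There is $c>0$ such that the following holds for $0<\delta\le\eta\le c$. Suppose that a deterministic algorithm makes at most $k$ queries to a centered probability measure $\mu$ on $[-2,2]$ and, for every such $\mu$, returns $G_{\mu\boxplus\mu}(i\eta)$ with error at most $\delta$. Then
$$k\ge c\big(\log(1/\eta)+\log\log(1/\delta)\big).$$
The same holds if the algorithm returns the value $\omega(i\eta)$ of the subordination function.
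\end{theorem}

\begin{proof}
Let $\G$ be the set of functions $g(w)=\int(s-w)^{-1}d\rho(s)$, where $\rho$ is a positive measure on $[-1,1]$ of mass at most one. For $g\in\G$, the function $1/(w+g(w))$ is the Cauchy transform of a centered probability measure $\mu$ on $[-2,2]$. Queries to $\mu$ are equivalent to queries to $g$.

By \cite[Theorem 2.2]{BMS}, the value $\omega_g=\omega(i\eta)$ is the unique solution in $\C^+$ of
$$g(w)=w-i\eta,$$
and $G_{\mu\boxplus\mu}(i\eta)=1/(2\omega_g-i\eta)$. We have $\Im\omega_g\ge\eta$ and $|\omega_g|\le2$. So if $g,\tilde g\in\G$ give the same answers to the algorithm, then in either version of the theorem
\begin{equation}\label{same}
|\omega_g-\omega_{\tilde g}|\le25\delta.
\end{equation}
We describe two ways of answering the queries.

\emph{Step 1: the term $\log(1/\eta)$.} We choose a small absolute constant $\tau\le1/100$, and then a small absolute constant $\lambda$. Call $\varphi$ \emph{flat} if it is analytic near the disc $|w|\le2$, real on the real axis, and satisfies $|\varphi(w)-w|\le\tau$ on that disc.

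Let $\varphi$ be flat and $p\in\C^+$. Choose $\alpha=\pm3/4$ with $\alpha\Re p\le0$, and put
$$\psi(w)=\alpha-w-\frac1{8\varphi(w)}.$$
If $\varphi(w)=w$, then $\psi(\alpha/3)=0$ and $\psi'(\alpha/3)=1$. So for small $\tau$ the function $\psi$ has a real zero $w_0$ with $|w_0-\alpha/3|\le1/20$ and $\kappa:=\psi'(w_0)\in[1/2,2]$. It is bounded by an absolute constant on $|w-w_0|\le1/10$. Since $|w_0-p|\ge1/5$, the polynomial
$$\chi(w)=\frac{(w-p)(w-\bar p)}{|w_0-p|^2}$$
has coefficients bounded by an absolute constant, and $\chi(w_0)=1$. Define
$$(\mathcal Tg)(w)=\frac18\Big(\alpha-w-\kappa\lambda\chi(w)\,g\Big(\frac{w-w_0}\lambda\Big)\Big)^{-1},\qquad
\varphi^\sharp(u)=\frac{\psi(w_0+\lambda u)}{\kappa\lambda\chi(w_0+\lambda u)}.$$
For small $\lambda$, the following statements hold.
\begin{itemize}
\item[(a)] The function $\varphi^\sharp$ is flat, because $\varphi^\sharp(u)=u+O(\lambda)$ for $|u|\le2$.
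\item[(b)] $\mathcal T$ maps $\G$ into $\G$. To see this, write $\chi(w)=\chi(s)+(\chi(w)-\chi(s))$ under the integral. This gives
$$-\frac1{8(\mathcal Tg)(w)}=(1+O(\lambda^2))\,w-\alpha+O(\lambda^2)+\int\frac{d\sigma(s)}{s-w}.$$
Here the error terms are real constants, and $\sigma$ is a positive measure on $[w_0-\lambda,w_0+\lambda]$ of mass $O(\lambda^2)$. The right side maps $\C^+$ into itself and has no real zeros outside $(-1,1)$. So $\mathcal Tg$ is represented by a positive measure on $[-1,1]$ of mass close to $1/8$.
\item[(c)] The difference $\mathcal Tg-\mathcal T\tilde g$ equals $(w-p)(g-\tilde g)((w-w_0)/\lambda)$ times a function analytic on $\C^+$.
\item[(d)] If $g(u)=\varphi^\sharp(u)$ for some $u\in\C^+$ with $|u|\le2$, then $\mathcal Tg=\varphi$ at $w_0+\lambda u$.
\end{itemize}

Start with $\varphi_0(w)=w$. When the $j$th query is made, express its point in the current coordinate. Apply the construction to this point and to $\varphi_{j-1}$, obtaining $\mathcal T_j$ and $\varphi_j=\varphi_{j-1}^\sharp$, and pass to the coordinate $u=(w-w_0)/\lambda$. By (c), all functions in $\mathcal T_1\cdots\mathcal T_j\G$ give the same answers to the first $j$ queries. We return these answers.

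Now put $\tilde\varphi_0(w)=w-i\eta$. Define $\tilde\varphi_j$ from $\tilde\varphi_{j-1}$ by the formulas for $\psi$ and $\varphi^\sharp$, keeping the data $\alpha,w_0,\kappa,\chi$ already chosen. Property (d) remains valid. For an absolute constant $C_0\ge1/\lambda$ we have $|\tilde\varphi_j-\varphi_j|\le C_0^j\eta$ on the disc, as long as this bound is at most $\tau$.

Suppose that $C_0^k\eta\le\tau$. By Rouch\'e's theorem, the equation $g(u)=\tilde\varphi_k(u)$ has a solution within $1/10$ of $i$ for $g(u)=-1/u$, and a solution within $1/10$ of $i/2$ for $g(u)=-1/(4u)$. By (d), the two functions $\mathcal T_1\cdots\mathcal T_kg$ have values of $\omega$ at distance at least $0.3\lambda^k\ge30\eta$. This contradicts \eqref{same}. Hence $C_0^k\eta>\tau$. For small $\eta$ we conclude that $k\ge1$ and $\log(1/\eta)\le Ck$.

\emph{Step 2: the term $\log\log(1/\delta)$.} Let $p_1,p_2,\dots$ be the points queried, and put $\chi_j(w)=(w-p_j)(w-\bar p_j)/(1+|p_j|^2)$. For $1\le j\le k+1$ we construct
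$$g_0(w)=\frac1{6k}\sum_{l=-k}^k\frac1{l/k-w},\qquad
g_j(w)=g_{j-1}(w)+\tau_j\,\frac{\prod_{m<j}\chi_m(w)}{\prod_{l=-k}^k(w-l/k)},$$
and we answer the $j$th query according to $g_j$. Later modifications do not change this answer. The residues of the last fraction are real and of modulus at most $(2e^2)^k$. So there is an absolute constant $C_1$ such that all $g_j$ lie in $\G$ whenever $0\le\tau_j\le C_1^{-k}$.

Write $w_j=\omega_{g_j}$ and $d_j=\vartheta^{4^j}$, where $\vartheta=\eta^2C_2^{-k}$ and $C_2$ is a large constant. We choose the $\tau_j$ so that
$$|w_j-w_{j-1}|\le4d_j,\qquad|w_j-p_j|\ge2d_j.$$
Suppose this has been done for the indices $m<j$. Then $|w_{j-1}-p_m|\ge d_m$, and hence $|\chi_m(w_{j-1})|\ge d_m^2/10$. Functions in $\G$ are $\eta^{-2}$-Lipschitz on $\{\Im w\ge\eta\}$, so
$$|g_j(w_{j-1})-g_{j-1}(w_{j-1})|\le(1+\eta^{-2})|w_j-w_{j-1}|.$$
For $\tau_j=C_1^{-k}$ this gives
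$$|w_j-w_{j-1}|\ge\eta^2C^{-k}\prod_{m<j}d_m^2\ge4d_j.$$
By uniqueness and compactness, $w_j$ depends continuously on $\tau_j$. So some permitted value of $\tau_j$ gives $|w_j-w_{j-1}|=4d_j$. We take this value if $|w_{j-1}-p_j|<2d_j$, and $\tau_j=0$ otherwise.

For $j=k+1$ the same argument gives a function $g_{k+1}$ with the same $k$ answers as $g_k$ and with $|w_{k+1}-w_k|=4d_{k+1}$. By \eqref{same}, $4d_{k+1}\le25\delta$. Step 1 shows that $\log(1/\vartheta)\le Ck$. Therefore $\log\log(1/\delta)\le Ck$.
\end{proof}

\section{Examples}

\begin{example}[The fixed point iteration]\label{ex:slow}
Let $B=\C$, and let $x_1,x_2$ be free with law $(\delta_{-1}+\delta_1)/2$. The map iterated in \cite[Theorem 2.2]{BMS} is the second iterate of the M\"obius transformation $w\mapsto b-1/w$, whose fixed points are $\omega=\omega_1(b)$ and $1/\omega$. Its orbits satisfy
$$\frac{w_k-\omega}{w_k-1/\omega}=\omega^{-4k}\,\frac{w_0-\omega}{w_0-1/\omega}.$$
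For $b=i\eta$ we have $|\omega|\le e^{\eta/2}$. So from $w_0=2i$, and for small $\eta$ and $\delta$, at least $c\eta^{-1}\log(1/\delta)$ steps are needed. Averaging the map with the identity does not remove the power of $\eta$: at $b=2+i\eta$, the multiplier of every such average is $1+O(\sqrt\eta)$.
\end{example}

\begin{example}[The second logarithm]
We show that without a bound on the dimension, Newton steps can need a squared logarithm however the $t_k$ are chosen. For arbitrarily small $\eps$ we construct free positive $a_1,a_2$ with $\eps\le A\le5$, and an exact solution $W^{(0)}$ of $W=t_0+f(W)$, with the following property. For any $t_0\ge t_1\ge\dots>0$, the recursion for $W^{(k)}$ in \eqref{iter} needs at least $c\log^2(1/\eps)$ steps to reach $\|W^{(k)}-f(W^{(k)})\|\le\eps^2$.

Let $N$ be large, $t_0=N^{-3}$ and $\eps=N^{-5}$. Multiplying a Fej\'er mean of the indicator of the upper half circle by a power of $\zeta$, we get a polynomial $q(\zeta)=\sum_{i<N}q_i\zeta^i$ with $|q|\le1$ on the circle and
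$$|q(e^{i\theta})|\ge1/2,\qquad|q(e^{-i\theta})|\le CN^{-1/2}\qquad(N^{-1/2}\le\theta\le\pi-N^{-1/2}).$$
Let $\left[\begin{smallmatrix}J&V^*\\V&X\end{smallmatrix}\right]$ be the matrix of the quadratic form
$$\sum_{i=1}^{N-1}|v_i'-v_{i-1}|^2+t_0\Big|\sum_{i=0}^{N-1}q_iv_i\Big|^2+\eps\|v\|^2,\qquad(v,v')\in\C^N\oplus\C^N.$$
On $\ell^2(\mathbb Z;\C^N)$, let $a_j$ act by this matrix on each pair of sites $(l,l+1)$ with $l\equiv j$ modulo $2$. The operators which are block diagonal for these two pairings form two algebras that are free over $D=\ell^\infty(\mathbb Z;M_N(\C))$, because an alternating product of centered elements moves every site away from itself.

Iterating the monotone map $W\mapsto t_0+f(W)$ from a large scalar gives a periodic solution $W^{(0)}$. Half of the entries of $W$ describe the part of $\mathbb Z$ to the right of a site. Along the iteration these entries are all equal to one matrix, which we again call $W$. It undergoes the steps \eqref{step} for $f(W)=J-V^*(X+W)^{-1}V$. Testing with the nilpotent shift $v'=-Vv$ shows that this matrix satisfies $W^{(0)}\le N(2t_0+\eps)\le3N^{-2}$. Hence $\|Z\|\le3N^{-2}$ at every step.

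For $|\zeta|=1$, identities \eqref{fact} and \eqref{split} hold for these matrices with $\zeta V$ in place of $V$, and with $\hat A(\zeta)=X+J+\zeta V+\bar\zeta V^*$. Let $r=1-N^{-1/4}$. Let $\phi(W)$ be the value at $r$ of the branch of $\arg\det(1-\zeta K)$ on the disc which vanishes at $0$. By \eqref{fact} and the conjugate Poisson formula,
$$\phi(W)=-\frac1{4\pi}\int_{-\pi}^\pi\frac{2r\sin\theta}{|1-re^{i\theta}|^2}\log\det\big(\hat A(e^{i\theta})+W-f(W)\big)\,d\theta.$$
The kernel is odd and $O(N^{1/4})$. It is positive on $(0,\pi)$, with integral of order $\log N$.

After the substitution $v_i\mapsto\zeta^iv_i$, the matrix $\hat A(\zeta)-\eps$ is a rank one perturbation of the Laplacian of a path. The kernel of this Laplacian consists of the constants, and its other eigenvalues are at least $4/N^2$. So, up to a term independent of $\zeta$,
$$\log\det(\hat A(\zeta)+t)=\log\Big(1+\frac{t_0|q(\zeta)|^2}{N(t+\eps)}\Big)+O(1)\qquad(t\ge0).$$
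Taking $t=t_0$ gives $\phi(W^{(0)})=O(\log N)$. If $0\le W-f(W)\le\eps^2$, then the logarithm under the integral is $\log(1+N|q|^2)+O(1)$ plus a constant, and therefore $|\phi(W)|\ge c\log^2N$.

It remains to show that one step changes $\phi$ by a bounded amount. The change is $\arg\det(1-\Theta(r))$, where
$$\Theta(\zeta)=S^{-1/2}Z(1-\zeta K)^{-1}S^{-1/2}.$$
On the circle, \eqref{split} and \eqref{fact} give $2\Re(1-\Theta)=(1-z)+(1-Y)>0$. So $\Re(1-\Theta)>0$ on the whole disc. Write $1-\Theta(r)=H_1+iH_2$ with $H_1,H_2$ selfadjoint. The change is then $\sum\arctan\lambda_i$, where the $\lambda_i$ are the eigenvalues of $H_1^{-1/2}H_2H_1^{-1/2}$.

Since $X$ is a projection of rank $N-1$, we have $\|S^{-1/2}v\|\le\|v\|$ on a subspace of codimension one. On this subspace, $K^*ZK\le Z$ gives
$$|\langle v,\Theta(r)v\rangle|\le\frac{\|Z\|}{1-r}\|v\|^2\le\frac{\|v\|^2}{2N}.$$
By the min-max principle, all but two of the $\lambda_i$ have modulus at most $1/N$. Each step therefore changes $\phi$ by at most $\pi+1$, which proves the claim.

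This example concerns Newton steps for positive variables, from one particular starting point. We do not know whether some other method attains the order in Theorem \ref{lower} with a constant independent of $B$.
\end{example}

\end{document}
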